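\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{{\rm e}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\avg}{\frac{1}{2\pi}\int_0^{2\pi}}
\DeclareMathOperator{\Hdist}{Hdist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Weyl--Horn theorem for resolvents]
{A Weyl--Horn theorem for resolvents of compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which growth of the resolvent is compatible with given
eigenvalues and singular values. We show that the defect in Weyl's
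inequality dominates the circular means of the logarithm of the
resolvent norm of any compact operator, and that this is the only
restriction imposed by the singular values. The converse holds up to
polynomial factors for operators with polynomially decaying singular
values, and exactly in the limit of large matrices. As applications we
find the best constant in the exponent of Carleman's inequality for
every Schatten class, and obtain an explicit spectral variation bound
for arbitrary compact operators on a Banach space.
\end{abstract}

\maketitle

\section{Introduction}

The sensitivity of the spectrum of an operator $A$ is encoded in its
resolvent $R(A;z)=(zI-A)^{-1}$. A point $z$ of the resolvent set can be
turned into a spectral point by a perturbation of norm less than
$\epsilon$ precisely when $\norm{R(A;z)}>1/\epsilon$. For a normal
operator this norm is the reciprocal of the distance from $z$ to the
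spectrum. In general it can be vastly larger, and much of quantitative
spectral perturbation theory consists in bounding it.

A compact operator on a Hilbert space thus comes with three sets of
data: its eigenvalues $\lambda(A)$, its singular values $s(A)$, and the
norm of its resolvent. The relation between the first two is classical.
Weyl \cite{Wey49} found a family of inequalities between them, and Horn
\cite{Hor54} showed that for matrices there are no others.

This article is about the corresponding problem for all three. Given
the eigenvalues and the singular values of an operator, what can the
norm of its resolvent be?

To state the answer we need some notation. For a finite or null
sequence $a=(a_k)$, a function $u$ and $r>0$, write
\[ N(a;r)=\sum_k\log^+\frac{|a_k|}{r}\,,\qquad
   M(u;r)=\avg u(r\e^{i\theta})\,d\theta\,. \]
Weyl's inequalities say that $N(\lambda(A);r)\leq N(s(A);r)$ for all
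$r>0$. We shall see that the resolvent fits into the gap between the
two sides. For every compact $A$ we have
\begin{equation}\label{intro}
 N(\lambda(A);r)+M\bigl(\log^+(\epsilon\norm{R(A;\cdot)});r\bigr)
 \leq N(s(A);r-\epsilon)\quad(0<\epsilon<r)\,.
\end{equation}

Our main result is that (\ref{intro}) has a converse in the spirit of
Horn's theorem. Roughly speaking, every non-negative function which is
subharmonic apart from logarithmic poles at the prescribed eigenvalues,
and whose circular means fit into the gap, is the logarithm of a
resolvent norm. We prove this in two forms. The first concerns a single
compact operator and has an error $O(\log(1/|z|))$ outside a thin set of
radii (see Theorem~\ref{t:op}). The second concerns large matrices. It
describes, with no error term, all possible joint limits of the
singular value distribution, the eigenvalue distribution and the
exponential growth rate of the resolvent (see Theorem~\ref{t:mat}).

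Earlier work gives upper bounds. The first is due to Carleman
\cite{Car21}, for Hilbert--Schmidt operators, and was extended to the
Schatten classes $S_p$ by means of regularised determinants (see
\cite{DS63,Sim77,DP94}). Following Henrici \cite{Hen62}, Gil'
\cite{Gil03} and Bandtlow \cite{Ban04,Ban08} obtained bounds in terms of
the distance to the spectrum. G\"uven and Bandtlow \cite{GB20}, whose
article is our starting point, extended these to all compact operators,
using an inequality of Dostani\'c \cite{Dos01} with an unspecified
constant. The closest relatives of (\ref{intro}) known to us are the
estimates of O.~Nevanlinna \cite{Nev00,Nev03} for the characteristic
function of the resolvent of a Schatten class operator and, for its
limiting form for large matrices, Brown's version of Weyl's inequality
\cite{Bro86}. In the inverse direction, Pal and Yakubovich \cite{PY17}
showed that pseudospectra of nilpotent matrices can have essentially
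any shape, with no constraint on the singular values. We are not aware
of an earlier characterisation involving singular values.

Since (\ref{intro}) loses nothing, it leads to sharp pointwise bounds.
For example, the least $\gamma_p$ for which Carleman's inequality
\[ \norm{(I-A)^{-1}}\leq C_p\exp\bigl(\gamma_p\norm{A}_p^p\bigr) \]
holds for all quasi-nilpotent $A\in S_p$ turns out to be
\begin{equation}\label{gamma}
 \gamma_p=\sup_{0<a<1}\frac{a^p\log(1/a)}{1-a^2}\,,
\end{equation}
which equals $1/2$ for every $p\geq1$. As far as we know, the optimal
value was previously known only for $p=2$ (see \cite{DP96,MR26}).

Several ingredients of our approach are borrowed. Averaging over
rank-one perturbations is Cartan's identity from value distribution
theory (see \cite{Hay64}). Rank-one perturbations of diagonal operators
have long been used to realise prescribed spectral data (see
\cite{DFP79,Bar19}); what is new here is the control of singular values
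and resolvent together. The weight used for Theorem~\ref{t:weak} comes
from Petrenko's work on Paley's problem \cite{Pet69}. Subharmonic test
functions and Toeplitz extremals were recently combined by Long
\cite{Lon26} to compare real and imaginary parts of quasi-nilpotent
operators.

The plan is as follows. After some preliminaries we prove a stronger
form of (\ref{intro}) in Section~\ref{s:gen}. The two converse theorems
occupy Sections~\ref{s:op} and~\ref{s:mat}. In Section~\ref{s:part} we
derive sharp bounds for Schatten and Schatten--Lorentz classes and show
that the best constant in Dostani\'c's inequality is $3$. In
Section~\ref{s:dist} these bounds yield exact asymptotics for the
spectral distance. The last section treats compact operators on Banach
spaces.

\section{Preliminaries}

Throughout, $H$ is an infinite-dimensional separable complex Hilbert
space and $S_\infty(H)$ is the set of compact operators on $H$. Where
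necessary, a matrix is regarded as an operator on $H$ by adding a zero
summand. We write $\sigma(A)$ and $\rho(A)$ for the spectrum and the
resolvent set, $d(z,\sigma)$ for the distance from $z$ to $\sigma$, and
$x\otimes y$ for the operator $(\cdot,y)x$. Eigenvalues are counted with
algebraic multiplicity and ordered by decreasing modulus. Standard facts
on singular values and on subharmonic functions can be found in
\cite{GK69} and \cite{Ran95}, respectively.

As in \cite{GB20}, a \emph{weight} is a non-increasing null sequence $w$,
and $E_w(H)$ is the class of operators $A$ with $s_k(A)\leq Cw_k$ for
all $k$, the least such $C$ being denoted by $|A|_w$. The weights
$w_k=k^{-1/p}$ give the Schatten--Lorentz classes. The Schatten class
$S_p(H)$ is defined by $\norm{A}_p^p=\sum_ks_k(A)^p<\infty$. Note that
\begin{equation}\label{lp}
 \sum_k|a_k|^p=p^2\int_0^\infty N(a;r)r^{p-1}\,dr\,,
\end{equation}
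and that a weight satisfies $w_k=O(k^{-1/p})$ if and only if
$N(w;r)=O(r^{-p})$.

For a bounded operator $X$, let $s_k(X)$ be its distance to the
operators of rank less than $k$, and let
\[ \Sigma(X)=\sum_k\log^+s_k(X)=\sup_{j\geq0}\log\norm{\wedge^jX} \]
be its total logarithmic size (see \cite{Nev03}). The functional $\Sigma$
is lower semicontinuous, $\Sigma(XY)\leq\Sigma(X)+\Sigma(Y)$, and
$N(s(A);r)=\Sigma(A/r)$. For compact $A$ we have
\begin{equation}\label{rankone}
 N(s(A+x\otimes y);r)\leq N(s(A);r)+\log(1+\norm{x}\norm{y}/r)\,.
\end{equation}
Indeed, take $r=1$ and $Q=\max(I,|A|)$. Then
$A+x\otimes y=(AQ^{-1}+x\otimes Q^{-1}y)Q$ and $\Sigma(Q)=\Sigma(A)$. The
first factor is a rank-one perturbation of a contraction, so at most one
of its singular values exceeds $1$.

The \emph{finite sections} of $A\in S_\infty(H)$ are the operators
$A_n=P_nAP_n$, where $P_n$ are finite rank orthogonal projections
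increasing to $I$. They satisfy $s_k(A_n)\leq s_k(A)$ and converge to $A$
in norm. Hence their non-zero eigenvalues converge to those of $A$, with
multiplicities, and $R(A_n;z)\to R(A;z)$ for $z\in\rho(A)$.

Let $\hat\C$ be the Riemann sphere. If $h$ is meromorphic on
$\hat\C\setminus\{0\}$ with $h(\infty)=1$, zeros $a$ and poles $b$, then
Jensen's formula reads
\begin{equation}\label{jensen}
 M(\log|h|;r)=N(a;r)-N(b;r)\,.
\end{equation}
We shall combine it with the Weinstein--Aronszajn formula
\cite[Chapter~IV, \S6]{Kat76}. This states that, for $A$ compact and
$z\neq0$, the multiplicity of $z$ as an eigenvalue of $A+x\otimes y$,
minus its multiplicity as an eigenvalue of $A$, is the order of
$1-(R(A;\cdot)x,y)$ at $z$, poles having negative order.

Finally we quote two existence theorems.

\begin{theorem}[Horn \cite{Hor54}]\label{horn}
Let $|\lambda_1|\geq\dots\geq|\lambda_n|$ and $s_1\geq\dots\geq s_n\geq0$.
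If $|\lambda_1\cdots\lambda_k|\leq s_1\cdots s_k$ for all $k$, with
equality for $k=n$, then there is a matrix with these eigenvalues and
singular values.
\end{theorem}

\begin{theorem}[Yulmukhametov \cite{Yul85}]\label{yul}
Let $v$ be subharmonic of finite order on $\C$ and let $m>0$. Then there
are an entire function $G$ and a constant $C$ such that
$\bigl|v(\zeta)-\log|G(\zeta)|\bigr|\leq C\log|\zeta|$ for all large
$\zeta$ outside a union of discs whose centres $\zeta_j$ and radii $r_j$
satisfy $\sum_{|\zeta_j|>R}r_j=O(R^{-m})$.
\end{theorem}

\section{General resolvent bounds}\label{s:gen}

We begin with a form of (\ref{intro}) which takes all singular values of
the resolvent into account.

\begin{theorem}\label{t:weyl}
Let $A$ be a compact operator or a matrix, and let $0<\epsilon<r$. Then
\begin{equation}\label{weyl}
 N(\lambda(A);r)+M\bigl(\Sigma(\epsilon R(A;\cdot));r\bigr)
 \leq N(s(A);r-\epsilon)\,.
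\end{equation}
\end{theorem}
\begin{proof}
By homogeneity we may take $r=1$. Suppose first that $A$ is an
$n\times n$ matrix. For $n\times n$ matrices $X$ put
\[ \Psi(X)=\sum_{k=1}^n\log\max(\epsilon,s_k(X))
   =\max_{0\leq j\leq n}\log\bigl(\epsilon^{n-j}\norm{\wedge^jX}\bigr)\,. \]
By the second expression, $\Psi$ is continuous and is subharmonic along
holomorphic families. By the first,
$\Psi(X)=\log|\det X|+\Sigma(\epsilon X^{-1})$ for invertible $X$. Thus
the left-hand side of (\ref{weyl}) is the mean of
$\Psi(\e^{i\theta}I-A)$ over $\theta$.

Let $Q=\max(I,|A|/(1-\epsilon))$ and $A_0=AQ^{-1}$. Then
$\norm{A_0}\leq1-\epsilon$ and $\log\det Q=N(s(A);1-\epsilon)$. We need
to show that $g(1)\leq0$, where $g$ is the continuous subharmonic
function
\[ g(\zeta)=\avg\Psi(\e^{i\theta}I-A_0Q^\zeta)\,d\theta
   -(\re\zeta)\log\det Q\,. \]
If $\re\zeta=0$, then $\norm{A_0Q^\zeta}\leq1-\epsilon$, so all singular
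values of $\e^{i\theta}I-A_0Q^\zeta$ are at least $\epsilon$. The
integrand is then $\log|\det(\e^{i\theta}I-A_0Q^\zeta)|$, and
$g(\zeta)=0$. If $\re\zeta\geq0$, the factorisation
\[ \e^{i\theta}I-A_0Q^\zeta=(\e^{i\theta}Q^{-\zeta}-A_0)Q^\zeta \]
shows that every exterior power of this matrix has norm at most
$2^n(\det Q)^{\re\zeta}$, so $g(\zeta)\leq n\log2$. By the
Phragm\'en--Lindel\"of principle, $g\leq0$ on the right half-plane.

Adding a zero summand to a matrix changes neither side of (\ref{weyl}),
since $\epsilon<r$. The general case therefore follows by taking finite
sections and using Fatou's lemma.
\end{proof}

For a single matrix element of the resolvent there is a variant in which
the radius does not change.

\begin{lemma}\label{l:cartan}
Let $A$ be a compact operator or a matrix, let $f=(R(A;\cdot)x,y)$, and
let $B_t=A+\e^{it}x\otimes y$. Then, for all $r>0$,
\begin{align}
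 N(\lambda(A);r)+M(\log^+|f|;r)&=\avg N(\lambda(B_t);r)\,dt
 \label{cartan}\\
 &\leq N(s(A);r)+\log(1+\norm{x}\norm{y}/r)\,.\label{scalar}
\end{align}
\end{lemma}
\begin{proof}
The Weinstein--Aronszajn formula and (\ref{jensen}) give
\[ N(\lambda(B_t);r)-N(\lambda(A);r)=M(\log|1-\e^{it}f|;r)\,. \]
The mean of $\log|1-\e^{it}f|$ over $t$ is $\log^+|f|$, which proves
(\ref{cartan}). Now apply Weyl's inequality to $B_t$ and use
(\ref{rankone}).
\end{proof}

The next result converts this into pointwise bounds.

\begin{proposition}\label{p:point}
Let $\kappa$ be a positive measure on $(0,\infty)$ for which
$\log(1+1/r)$ is integrable, and let
$\Phi(s)=\int\log^+(s/r)\,d\kappa(r)$. Let $z\in\C$, and let $\phi$ be
subharmonic on $\C$ and finite off $z$, with
$\Delta\phi\geq2\pi\delta_z$ and $\phi(\zeta)\leq\Phi(|\zeta|)$ for all
$\zeta$. Then, for every matrix $A$ with $z\in\rho(A)$ and every
$\epsilon>0$,
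\[ \log(\epsilon\norm{R(A;z)})\leq\sum_k\Phi(s_k(A))
   -\sum_k\phi(\lambda_k(A))+\int\log(1+\epsilon/r)\,d\kappa(r)\,. \]
\end{proposition}
\begin{proof}
In Lemma~\ref{l:cartan} choose $x,y$ with $\norm{x}\norm{y}=\epsilon$ and
$|f(z)|=\epsilon\norm{R(A;z)}$. Let $\mu$ be the eigenvalue counting
measure of $A$ and let $\nu$ be the mean of those of the $B_t$. Since
$\det(\zeta I-B_t)=(1-\e^{it}f(\zeta))\det(\zeta I-A)$, we have
\[ \int\log|\zeta-\xi|\,d(\nu-\mu)(\xi)=\log^+|f(\zeta)|
   \quad(\forall\zeta\in\rho(A))\,. \]
The right-hand side has compact support. Hence $\nu-\mu$ annihilates all
functions harmonic on a sufficiently large disc. On that disc $\phi$ is a
harmonic function plus the logarithmic potential of a measure
$\chi\geq\delta_z$, which has no mass on $\sigma(A)$. Therefore
\[ \log^+|f(z)|\leq\int\log^+|f|\,d\chi=\int\phi\,d(\nu-\mu)
   \leq\int\Phi(|\zeta|)\,d\nu(\zeta)-\int\phi\,d\mu\,. \]
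To bound the first term on the right, integrate (\ref{scalar}) with
respect to $\kappa$.
\end{proof}

\section{Operators with prescribed resolvent growth}\label{s:op}

The idea behind both converse theorems is to start from a meromorphic
function $f$ of the desired size and to put the solutions of $f=a$ on
the diagonal of a normal operator. A rank-one perturbation then moves
the eigenvalues to the poles of $f$, while hardly changing the singular
values.

Let $\mathcal F$ be the set of meromorphic functions $f\not\equiv0$ on
$\hat\C\setminus\{0\}$ with $f(\infty)=0$ and $|f(z)|\leq1$ for
$|z|\geq1$. For $a$ in the annulus $\mathbb A=\{2\leq|a|\leq3\}$, let
$(z_k)$ be the solutions of $f(z)=a$, ordered by decreasing modulus.
They lie in $0<|z|<1$. Call $a$ \emph{good} if they are all simple and
\[ \sum_k|f'(z_k)|^{-2}\leq1\,,\qquad
   \liminf_{r\downarrow0}M(|f-a|^{-1};r)<\infty\,. \]

\begin{lemma}\label{l:good}
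For every $f\in\mathcal F$, the good values fill at least four fifths of
$\mathbb A$ by area.
\end{lemma}
\begin{proof}
There are only countably many critical values. By a change of variables,
the integral of $\sum_k|f'(z_k)|^{-2}$ over $a\in\mathbb A$ is the area
of $f^{-1}(\mathbb A)$. This is at most $\pi$, while $\mathbb A$ has area
$5\pi$. Finally, the integral of $M(|f-a|^{-1};r)$ over $a\in\mathbb A$
is bounded uniformly in $r$, so by Fatou's lemma the last condition
holds for almost every $a$.
\end{proof}

\begin{proposition}\label{p:real}
Let $f\in\mathcal F$, let $a$ be good, and let $L\in\N$ be such that
$\sum_k|z_k|^{2L}<\infty$. Put
\[ h(z)=\bigl(1-f(z)/a\bigr)\bigl(1-(2/z)^L\bigr)\,. \]
Let $D=D'\oplus D''$, where $D'=\diag(z_k)$ and $D''$ is diagonal with
the $L$ roots of $z^L=2^L$ as entries. Then there are vectors
$x=x'\oplus x''$ and $y=y'\oplus y''$ with
\[ \norm{x'}^2=\norm{y'}^2\leq6\cdot2^{-L}\Bigl(\sum_k|z_k|^{2L}\Bigr)^{1/2},
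   \qquad\norm{x''}^2=\norm{y''}^2\leq4\,, \]
such that the non-zero eigenvalues of $A=D-x\otimes y$ are the poles of
$f$, with multiplicities. Moreover, for non-zero
$z\in\rho(A)\cap\rho(D)$,
\begin{equation}\label{twosided}
 \frac{|h(z)|-1}{\norm{x}^2}\leq\norm{R(A;z)}
 \leq\norm{R(D;z)}+\norm{x}^2|h(z)|\norm{R(D;z)}^2\,.
\end{equation}
\end{proposition}
\begin{proof}
The zeros of $h$ are simple and are the diagonal entries $d_j$ of $D$.
Let $c_j$ be the residue of $1/h$ at $d_j$. At $z_k$ it has modulus
\[ \frac{|a|}{|f'(z_k)|\,|1-(2/z_k)^L|}
   \leq\frac{6\cdot2^{-L}|z_k|^L}{|f'(z_k)|}\,, \]
and at each of the other $L$ zeros its modulus is at most $4/L$. Choose
$x_j,y_j$ with $|x_j|=|y_j|$ and $x_j\bar y_j=c_j$. The bounds for $x$
and $y$ follow from the Cauchy--Schwarz inequality.

By the residue theorem, for $r<|z|$ we have
\[ \Bigl|\frac1{h(z)}-1-\sum_{|d_j|>r}\frac{c_j}{z-d_j}\Bigr|
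   \leq\frac{r}{|z|-r}\,M(|1/h-1|;r)\,. \]
On the unit disc $|1/h|\leq3/|f-a|$. As $a$ is good, the right-hand side
tends to $0$ along a sequence $r\downarrow0$. Hence
\[ 1+(R(D;z)x,y)=1/h(z)\,. \]
By the Weinstein--Aronszajn formula the non-zero eigenvalues of $A$ are
the poles of $h$ in $\C\setminus\{0\}$, which are those of $f$.
Furthermore,
\[ R(A;z)=R(D;z)-h(z)R(D;z)(x\otimes y)R(D;z)\,, \]
and so $(R(A;z)x,y)=1-h(z)$. These two identities give (\ref{twosided}).
\end{proof}

We now describe the candidates for the logarithm of a resolvent norm.

\begin{definition}
Let $\lambda$ be a null sequence ordered by decreasing modulus. A
function $u:\C\setminus\{0\}\to[0,\infty]$ is a \emph{profile with poles
$\lambda$} if it vanishes near $\infty$ and if, whenever $\zeta\neq0$
occurs exactly $m\geq0$ times in $\lambda$, the function
$u(z)+m\log|z-\zeta|$ is subharmonic near $\zeta$ (after extension to
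$\zeta$ if $m>0$). Its \emph{characteristic} is
\[ T(r)=N(\lambda;r)+M(u;r)\,. \]
\end{definition}

For every compact $A$, the function $\log^+\norm{R(A;\cdot)}$ is a
profile with poles $\lambda(A)$.

Fix $p>0$. We call $E\subset(0,1)$ \emph{thin} if $E\cap(0,r)$ has
measure $O(r^{p+1})$ as $r\downarrow0$. We write $u\approx v$ if there is
a constant $C$ such that $|u(z)-v(z)|\leq C\log(1/|z|)$ for all small $z$
with $|z|$ outside a thin set. Our first main result is the following.

\begin{theorem}\label{t:op}
Let $w$ be a weight with $w_k=O(k^{-1/p})$, and let $u$ be a profile with
poles $\lambda$ and characteristic $T$. Then the following are
equivalent, all error terms referring to $r\downarrow0$.
\begin{itemize}
\item[(i)] $T(r)\leq N(w;r)+O(\log(1/r))$.
\item[(ii)] There is $A\in S_\infty(H)$ with $\lambda(A)=\lambda$, with
$\log\norm{R(A;\cdot)}\approx u$, and with
$N(s(A);r)\leq N(w;r)+O(\log(1/r))$.
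\end{itemize}
If they hold, $A$ can be chosen to be a rank-one perturbation of a normal
operator such that
\begin{equation}\label{equal}
 N(s(A);r)=T(r)+O(\log(1/r))\,.
\end{equation}
\end{theorem}
\begin{proof}
Let $g$ be holomorphic on $\hat\C\setminus\{0\}$, with $g(\infty)=1$ and
with the non-zero terms of $\lambda$ as its zeros. Then $v=u+\log|g|$ is
subharmonic on $\hat\C\setminus\{0\}$, and $T(r)=M(v;r)$ by
(\ref{jensen}). Thus $T$, like every function $N(a;\cdot)$, is
non-negative, non-increasing and convex in $\log r$.

If a function $F_2$ has these three properties and $F_2(r)=O(r^{-p})$,
then its slope is $O(r^{-p-1})$. Hence it changes by $O(1)$ when $r$
changes by $O(r^{p+1})$. Consequently, if $F_1$ is non-increasing, an
inequality
\begin{equation}\label{fill}
 F_1(r)\leq F_2(r)+O(\log(1/r))
\end{equation}
which holds outside a thin set holds for all small $r$.

Assume (ii). Then $N(s(A);r)=O(r^{-p})$. Theorem~\ref{t:weyl} with
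$\epsilon=r^{p+1}$ gives
\begin{equation}\label{nec}
 T(r)\leq N(s(A);r)+O(\log(1/r))
\end{equation}
outside a thin set, hence for all small $r$. This proves (i).

Assume (i). After rescaling we may suppose that $|\lambda_1|<1$. Since
$N(\lambda;r)\leq T(r)=O(r^{-p})$, we may take $g$ of finite order as a
function of $1/z$. Then $v$ is of finite order in $1/z$ too, because
$M(v^+;r)\leq T(r)+M(\log^+|g|;r)$. By Theorem~\ref{yul} there is $G$
holomorphic on $\hat\C\setminus\{0\}$ with $\log|G|\approx v$. For small
$c>0$ the function
\[ f(z)=\frac{c\,G(z)}{z\,g(z)} \]
belongs to $\mathcal F$, and $\log^+|f|\approx u$ since $u\geq0$. The
poles of $f$ form a subsequence $\lambda'$ of $\lambda$. Let $\lambda''$
consist of the remaining non-zero terms.

Choose a good value $a$. By (\ref{jensen}) applied to $1-f/a$,
\[ N((z_k);r)+N(\lambda'';r)\leq N(\lambda;r)+M(\log^+|f|;r)+1\,. \]
By the observation about (\ref{fill}), the left-hand side is therefore at
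most $T(r)+O(\log(1/r))$ for all small $r$. In particular
$|z_k|=O(k^{-1/p})$, so Proposition~\ref{p:real} applies with any
$L>p/2$. Put
\[ \tilde D=D\oplus\diag(\lambda'')\oplus0\,,\qquad
   A=(D-x\otimes y)\oplus\diag(\lambda'')\oplus0\,. \]
Then $\lambda(A)=\lambda$, and (\ref{rankone}) gives
\begin{equation}\label{suff}
 N(s(A);r)\leq N(s(\tilde D);r)+O(\log(1/r))\leq T(r)+O(\log(1/r))\,.
\end{equation}

The non-zero eigenvalues $d_j$ of $\tilde D$ satisfy
$\sum_j|d_j|^{p+1}<\infty$. Hence the intervals with centre $|d_j|$ and
radius $|d_j|^{2p+2}$, for $|d_j|\leq1/2$, form a thin set. For small $z$
with $|z|$ outside this set, $\|R(\tilde D;z)\|\leq(2/|z|)^{2p+2}$. For
$|z|\leq1$ we also have $\norm{R(A;z)}\geq1$ and
\[ |f(z)|/3-1\leq|h(z)|\leq(1+|f(z)|)\bigl(1+(2/|z|)^L\bigr)\,. \]
Thus (\ref{twosided}) yields
$\log\norm{R(A;\cdot)}\approx\log^+|f|\approx u$. This proves (ii), and
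(\ref{equal}) follows from (\ref{nec}) and (\ref{suff}).
\end{proof}

\begin{remark}\
\begin{itemize}
\item[(i)] By (\ref{lp}), (\ref{equal}) and (\ref{nec}), a profile and
its poles are realised by an operator in $S_p(H)$ if and only if
$\int_0^1T(r)r^{p-1}\,dr<\infty$. They are realised in the corresponding
Schatten--Lorentz class if and only if $T(r)=O(r^{-p})$.
\item[(ii)] Applying the theorem to the profile of any operator
$B\in S_p(H)$, we obtain a rank-one perturbation $A\in S_p(H)$ of a
normal operator with $\lambda(A)=\lambda(B)$ and
$\log\norm{R(A;\cdot)}\approx\log\norm{R(B;\cdot)}$.
\item[(iii)] The theorem does not cover weights decaying more slowly
than every power, and it controls products of singular values rather
than individual ones. In the next section the distribution of the
singular values is prescribed freely.
\end{itemize}
\end{remark}

\section{Matrices with prescribed resolvent growth}\label{s:mat}

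For an $n\times n$ matrix $A$ put
\[ \tau_A=\frac1n\sum_{k=1}^n\delta_{s_k(A)}\,,\quad
   \mu_A=\frac1n\sum_{k=1}^n\delta_{\lambda_k(A)}\,,\quad
   u_A(z)=\frac1n\log\norm{R(A;z)}\,. \]
The set $\{u_A>c\}$ is the $\e^{-cn}$-pseudospectrum of $A$. Our second
main result lists all possible limits of these three objects.

\begin{theorem}\label{t:mat}
Let $\tau$ and $\mu$ be compactly supported probability measures on
$[0,\infty)$ and $\C$, respectively, and let $u\in L^1_{\rm loc}(\C)$.
Then the following are equivalent.
\begin{itemize}
\item[(i)] We have $u\geq0$, $\Delta u\geq-2\pi\mu$, and, for almost
every $r>0$,
\begin{equation}\label{limit}
 \int\log^+\frac{|z|}r\,d\mu(z)+M(u;r)\leq\int\log^+\frac sr\,d\tau(s)\,.
\end{equation}
\item[(ii)] There is a norm-bounded sequence of $n\times n$ matrices
$A_n$ such that $\tau_{A_n}\to\tau$ and $\mu_{A_n}\to\mu$ weakly, and
$u_{A_n}\to u$ in $L^1_{\rm loc}(\C)$.
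\end{itemize}
If they hold, the $A_n$ can be chosen with
$\sigma(A_n)\subset\supp\mu\cup\{0\}$.
\end{theorem}
\begin{proof}
Write $U_\mu(z)=\int\log|z-\zeta|\,d\mu(\zeta)$.

Assume (ii). Since $\norm{R(A_n;z)}\geq(|z|+\norm{A_n})^{-1}$, we have
$u\geq0$. The matrix $\det(zI-A_n)R(A_n;z)$ is a polynomial in $z$, so
$u_{A_n}+U_{\mu_{A_n}}$ is subharmonic, and $\Delta u\geq-2\pi\mu$. Along
a subsequence, $M(u_{A_n};r)\to M(u;r)$ for almost every $r$. To obtain
(\ref{limit}), divide (\ref{intro}) by $n$, let $n\to\infty$, and then
let $\epsilon\downarrow0$.

Assume (i), and rescale so that $\supp\tau\subset[0,1/4]$. By
(\ref{limit}), $u$ and $\mu$ vanish on $|z|>1/4$. Hence
$\nu=\mu+\Delta u/2\pi$ is a probability measure on $|z|\leq1/4$, and
$u=U_\nu-U_\mu$. Condition (\ref{limit}) becomes
\begin{equation}\label{major}
 \int\log^+\frac{|z|}r\,d\nu(z)\leq\int\log^+\frac sr\,d\tau(s)
 \quad(\forall r>0)\,.
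\end{equation}
All matrices constructed below will have spectrum in
$\supp\mu\cup\{0\}$ and, for large $n$, norm at most $7$. By a diagonal
argument it is therefore enough to realise arbitrarily good
approximations to $\tau$ and $u$.

\emph{Step 1: smoothing.} Let $0<\eta<1/8$. Replace $\nu$ by its
convolution with the uniform distribution on $|z|\leq\eta$, translate
$\tau$ to the right by $2\eta$, and redefine $u$ as $U_\nu-U_\mu$. This
can only increase $u$, and the new data converge to the old as
$\eta\downarrow0$. The function $s\mapsto\log^+((s+2\eta)/r)$ is
non-decreasing and convex in $\log s$, so it is a constant plus a
positive mixture of functions $\log^+(s/r')$. Hence (\ref{major}) for the
old measures implies that the new ones satisfy
\begin{equation}\label{major2}
 \int\log^+\frac{|z|+\eta}r\,d\nu(z)\leq\int\log^+\frac sr\,d\tau(s)
 \quad(\forall r>0)\,.
\end{equation}
Now $\nu$ is absolutely continuous, $\supp\tau\subset[2\eta,1/2]$, and
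$u$ and $\nu$ vanish on $|z|>1/2$.

\emph{Step 2: eigenvalues and resolvent.} Let $L=\lceil\log_2n\rceil$.
Choose coprime monic polynomials $F_n$ and $G_n$ of degrees $n-L$ and
$n-L-1$, with zeros in $\supp\mu$ and in $|z|\leq3/4$, whose normalised
zero counting measures converge to $\mu$ and $\nu$, respectively. Then
$n^{-1}\log|G_n/F_n|$ converges to $u$ in $L^1_{\rm loc}$, and to $0$
uniformly on $|z|=1$. Let $f$ be the positive multiple of $G_n/F_n$ with
$\max_{|z|=1}|f|=1$. Then $f\in\mathcal F$ and $n^{-1}\log^+|f|\to u$ in
$L^1_{\rm loc}$.

The integral of $\bigl|\log|1-\xi/a|-\log^+|\xi|\bigr|$ over
$a\in\mathbb A$ is bounded uniformly in $\xi\in\C$. By
Lemma~\ref{l:good} and Markov's inequality we can therefore choose a
good $a$ for which $\log|1-f/a|-\log^+|f|$ is bounded in $L^1$ of the
unit disc, uniformly in $n$. Outside the disc this function has modulus
at most $\log2$.

A good value differs from $f(0)$, so there are exactly $n-L$ points
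$z_k$. Thus Proposition~\ref{p:real} yields $n\times n$ matrices $D$ and
$A=D-x\otimes y$ with $\norm{x'}^2=\norm{y'}^2\leq6/\sqrt n$. The
eigenvalues of $A$ are the zeros of $z^LF_n(z)$, so $\mu_A\to\mu$.
Moreover, $n^{-1}\log|h|\to u$ in $L^1_{\rm loc}$. Since
$h(z)=\det(zI-D)/\det(zI-A)$, taking Laplacians shows that
$\mu_D\to\nu$.

For $t\geq1$, the set where $\norm{R(D;z)}>t$ has area at most
$\pi\min(9,n/t^2)$. Hence $\log^+\norm{R(D;\cdot)}$ has integral
$O(\log n)$. From (\ref{twosided}) and
$\norm{R(A;z)}\geq(|z|+7)^{-1}$ we conclude that
$u_A-n^{-1}\log^+|h|\to0$, and so $u_A\to u$ in $L^1_{\rm loc}$.

\emph{Step 3: singular values.} Let $\alpha$ and $\beta$ be the
left-continuous non-increasing functions on $(0,1)$ which are
distributed as $|z|$ under $\nu$ and as $s$ under $\tau$, respectively.
Taking $r=\beta(t)$ in (\ref{major2}) gives
$\int_0^t\log(\alpha+\eta)\leq\int_0^t\log\beta$. Fix $m\geq3$ and let
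$b_i$ be the geometric mean of $\beta$ over $((i-1)/m,i/m)$. Then
\begin{equation}\label{blocks}
 \prod_{i=1}^k\bigl(\alpha(i/m)+\eta\bigr)\leq b_1\cdots b_k
 \quad(1\leq k<m)\,.
\end{equation}
Let $K=\lfloor(n-L)/m\rfloor$ and consider the disjoint blocks
\[ D_j=\diag(z_{K+j},z_{2K+j},\dots,z_{(m-1)K+j})\quad(1\leq j\leq K) \]
of $D'$. Since $\mu_D\to\nu$, for large $n$ we have
$|z_{iK+j}|\leq\alpha(i/m)+\eta$. Since $\nu$ is absolutely continuous,
there is $\delta>0$ such that for large $n$ every annulus
$r\leq|z|\leq r+\delta$ contains fewer than $K$ of the $z_k$. The entries
of each $D_j$ are then $\delta$-separated.

By (\ref{blocks}) and Theorem~\ref{horn} there is a matrix $T_j$ with the
same eigenvalues as $D_j$ whose first $m-2$ singular values are
$b_1,\dots,b_{m-2}$. (The last one is fixed by the determinant and is at
most $b_{m-1}$.) By Lagrange interpolation the spectral projections of
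$T_j$ have norm at most $(2/\delta)^{m-2}$. Hence $T_j=S_jD_jS_j^{-1}$,
with $\norm{S_j}$ and $\|S_j^{-1}\|$ bounded independently of $j$ and
$n$. Let $S$ act as $S_j$ on the $j$-th block and as the identity on all
remaining coordinates, and put
\[ A_n=SAS^{-1}=SDS^{-1}-Sx\otimes(S^{-1})^*y\,. \]
Then $\mu_{A_n}\to\mu$ and $u_{A_n}\to u$. As $S$ is the identity on the
space of $D''$, we have $\norm{A_n}\leq6+o(1)$.

A rank-one perturbation changes the number of singular values above any
level by at most one. So every weak limit point of $\tau_{A_n}$ dominates
$m^{-1}\sum_{i\leq m-2}\delta_{b_i}$. This measure has mass $1-2/m$ and
converges to $\tau$ as $m\to\infty$, which completes the proof.
\end{proof}

\section{Resolvent bounds for particular classes}\label{s:part}

We now derive three pointwise bounds and then show that the constants in
their exponents are optimal. Two elementary facts will be used. First,
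if $0<c\leq1$ and $|\xi-B|<\varrho\leq B$, then comparing binomial series
gives
\begin{equation}\label{binom}
 |\xi^c-B^c|<B^c-(B-\varrho)^c\leq\varrho^c\,.
\end{equation}
Second, for $p\geq1$ the map $\xi\mapsto\xi^{2/p}$ is injective on the
disc $|\xi-B|<\varrho$. If $u\geq0$ on $\C\setminus\{0\}$ is subharmonic
on the image of this disc, the sub-mean value inequality and a change of
variables give
\begin{equation}\label{mean}
 u(B^{2/p})\leq\frac{p^2}{2\varrho^2}
 \int_{|r^{p/2}-B|<\varrho}M(u;r)r^{p-1}\,dr\,.
\end{equation}

With $a=\e^{-t}$, the quotient in (\ref{gamma}) is
$t\e^{(1-p)t}/(2\sinh t)$. Thus $\gamma_p=1/2$ for $p\geq1$, while for
$p<1$ the supremum is attained.

\begin{theorem}\label{t:carl}
For every $p\in(0,\infty)$ there is a constant $C_p$ such that every
quasi-nilpotent $A\in S_p(H)$ satisfies
\[ \norm{(I-A)^{-1}}\leq C_p\exp\bigl(\gamma_p\norm{A}_p^p\bigr)\,. \]
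\end{theorem}
\begin{proof}
Let $p\geq1$, let $x,y$ be unit vectors, and let
$u=\log^+|(R(A;\cdot)x,y)|$. By (\ref{mean}) with $B=\varrho=1$,
together with (\ref{scalar}) and (\ref{lp}),
\[ u(1)\leq\frac12\norm{A}_p^p
   +\frac{p^2}2\int_0^{4^{1/p}}\log(1+1/r)r^{p-1}\,dr\,, \]
as required.

Now let $p<1$. We shall construct a function for
Proposition~\ref{p:point}. Let $a=\e^{-t}$ be a maximiser in
(\ref{gamma}) and put $m=1/((1-a^2)t)$. Stationarity means that
\begin{equation}\label{stat}
 m(1-a^2)=\frac1t=p+\frac{2a^2}{1-a^2}\,.
\end{equation}
Since $1/t>1/\sinh t=2a/(1-a^2)$, it follows that $p>2a/(1+a)$. Hence
$\psi(\xi)=\xi(1-a\xi)^{-2/p}$ satisfies $\re(\xi\psi'/\psi)>0$ on the
closed unit disc, and maps the disc conformally onto a smoothly bounded
starlike domain $\Omega$. Define $\phi(z)=|z|^p$ for $z\notin\Omega$, and
\[ \phi(\psi(\xi))=\frac1{1-a^2}\re\frac{1+a\xi}{1-a\xi}
   +m\log\Bigl|\frac{\xi-a}{1-a\xi}\Bigr|\quad(|\xi|<1)\,. \]
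Note that $\phi(0)=0$.

Let $V=|\psi|^p-\phi\circ\psi$. Writing $r=|\xi|$ and $Y=|1-a\xi|^2$, we
have
\begin{equation}\label{YV}
 YV=r^p-\frac{1-a^2r^2}{1-a^2}
    -\frac m2\,Y\log\Bigl(1-\frac{(1-a^2)(1-r^2)}Y\Bigr)\,.
\end{equation}
By (\ref{stat}), $V$ and its gradient vanish on the unit circle. Thus
$\phi$ is $C^1$ across $\partial\Omega$. It is therefore subharmonic on
$\C$, with $\Delta\phi\geq2\pi m\delta_{\psi(a)}$.

We claim that $V\geq0$. The right-hand side of (\ref{YV}) decreases with
$Y$, so it is at least
\[ k(r)=(1+ar)^2V(-r)=r^p-\frac{1-a^2r^2}{1-a^2}
   +m(1+ar)^2\log\frac{1+ar}{r+a}\,. \]
We have $k(0)=k(1)=k'(1)=0$. Near $0$ the function $k$ is positive
because $p<1$. Near $1$ it is positive because
$k''(1)=(1+a)^2(\Delta|\psi|^p)(-1)>0$. If $k$ took a negative value, it
would thus have two further zeros in $(0,1)$, and by Rolle's theorem
$k'''$ would have two zeros in $(0,1)$. However,
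\[ (1+ar)(r+a)^3k'''(r)
   =p(1-p)(2-p)r^{p-3}(1+ar)(r+a)^3-2m(1-a^2)^3 \]
is convex in $\log r$. It is negative at $r=1$, because
$1-p<(1-a)/(1+a)$ and, by the Cauchy--Schwarz inequality and
(\ref{stat}),
\[ p(2-p)(1+a)^2\leq2\bigl(p+(2-p)a^2\bigr)=2m(1-a^2)^2\,. \]
So $k'''$ has at most one zero in $(0,1)$, and the claim follows.

Thus $\phi(z)\leq|z|^p$ on $\C$. Apply Proposition~\ref{p:point} to the
finite sections $A_n$, with $\epsilon=1$, the function $\phi/m$, and
$d\kappa=m^{-1}p^2r^{p-1}dr$. Since $|\phi(z)|\leq C|z|$ near $0$, for
large $n$ we have
\[ \sum_k|\phi(\lambda_k(A_n))|
   \leq C|\lambda_1(A_n)|^{1-p}\norm{A}_p^p\,, \]
which tends to $0$. Hence
$\log\norm{R(A;\psi(a))}\leq\norm{A}_p^p/m+C'$, where $C'$ depends only
on $p$. Replace $A$ by $\psi(a)A$ and note that $\psi(a)^p/m=\gamma_p$.
\end{proof}

For $p\geq2$ the same constant serves for all operators, and the
departure from normality is measured by the defect in Weyl's inequality.

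\begin{theorem}\label{t:sp}
Let $p\geq2$, $A\in S_p(H)$, $z\in\rho(A)$ and $d=d(z,\sigma(A))$. Then
\[ \norm{R(A;z)}\leq\frac{2\e p}d\exp\Bigl(
   \frac{\norm{A}_p^p-\sum_k|\lambda_k(A)|^p}{2d^2|z|^{p-2}}\Bigr)\,. \]
\end{theorem}
\begin{proof}
Since $0\in\sigma(A)$, we may assume that $d=1$ and $z=b\geq1$. Put
$B=b^{p/2}$ and $\varrho=B-(b-1)^{p/2}$, so that $\varrho\geq b^{p/2-1}$.
Let $u=\log^+|(R(A;\cdot)x,y)|$, where $\norm{x}\norm{y}=\epsilon$. By
(\ref{binom}), $\xi\mapsto\xi^{2/p}$ maps $|\xi-B|<\varrho$ into the open
unit disc about $b$, where $u$ is subharmonic. Now (\ref{mean}),
(\ref{scalar}), Weyl's inequality and (\ref{lp}) give
\[ u(b)\leq\frac{\norm{A}_p^p-\sum_k|\lambda_k(A)|^p}{2\varrho^2}
   +\frac{p\epsilon}{\varrho^2}\int_{B-\varrho}^{B+\varrho}t^{1-2/p}\,dt\,. \]
By concavity the last term is at most
$2p\epsilon b^{p/2-1}/\varrho\leq2p\epsilon$. Take $\epsilon=1/(2p)$.
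\end{proof}

We turn to the Schatten--Lorentz classes.

\begin{theorem}\label{t:weak}
Let $p\geq1$, $A\in S_\infty(H)$, $z\in\rho(A)$ and $d=d(z,\sigma(A))$.
Then
\[ \norm{R(A;z)}\leq\frac{\e\pi p}d\prod_k
   \Bigl(1+\frac{s_k(A)^{2p}}{d^{2p}}\Bigr)\,. \]
In particular, if $w_k=k^{-1/p}$ and $A\in E_w(H)$, then
\[ \norm{R(A;z)}\leq\frac{\e\pi p}d\exp\bigl(\pi|A|_w^p/d^p\bigr)\,. \]
\end{theorem}
\begin{proof}
The second bound follows from the first, since
$\prod_k(1+t^2/k^2)=\sinh(\pi t)/(\pi t)\leq\e^{\pi t}$. Taking finite
sections and rescaling, we may assume that $A$ is a matrix, that
$z=b\geq1$ and $d=1$, and that $A$ has no eigenvalues in $|\zeta-b|<1$.

Put $B=b^p$, $X=|\xi-B|$ and $Y=|1+B\xi|$, so that
$X^2+Y^2=(1+B^2)(1+|\xi|^2)$. Define
\[ \phi_0(\xi)=\begin{cases}
   \log\bigl(2XY/(1+B^2)\bigr)&\text{if }X<Y,\\
   \log(1+|\xi|^2)&\text{if }X\geq Y.\end{cases} \]
The second expression exceeds the first by $\log((X^2+Y^2)/(2XY))$, which
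vanishes to second order where $X=Y$. Hence $\phi_0$ is subharmonic, is
$C^1$ off $B$, and is at most $\log(1+|\xi|^2)$. Where $X=1$ we have
$Y\geq1+B^2-B\geq(1+B^2)/2$. The minimum principle on $\{1<X<Y\}$ now
shows that $\phi_0\geq0$ wherever $X\geq1$.

Next, $\phi_0(-r)$ is convex in $\log r$. This is clear where $X\geq Y$.
Where $X<Y$, its second derivative with respect to $\log r$ is
$Br(X^{-2}-Y^{-2})>0$. Put
\[ \phi(\zeta)=\begin{cases}
   \phi_0(\zeta^p)&\text{if }|\arg\zeta|\leq\pi/p,\\
   \phi_0(-|\zeta|^p)&\text{otherwise.}\end{cases} \]
By symmetry the angular derivative of $\phi_0$ vanishes on the negative
axis, so $\phi$ is $C^1$ off $\{0,b\}$. It is continuous at $0$ and
subharmonic on each piece. Thus it is subharmonic on $\C$, with
$\Delta\phi\geq2\pi\delta_b$. If $\phi(\zeta)<0$, then we are in the
first case with $|\zeta^p-B|<1$, so $|\zeta-b|<1$ by (\ref{binom}). Hence
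$\phi\geq0$ on $\sigma(A)$.

Now apply Proposition~\ref{p:point} with $\Phi(s)=\log(1+s^q)$, where
$q=2p$. Here $d\kappa=q^2r^{q-1}(1+r^q)^{-2}dr$ and
$\int r^{-1}d\kappa=\pi/\sin(\pi/q)\leq\pi p$. Take
$\epsilon=1/(\pi p)$.
\end{proof}

Optimality rests on the following examples.

\begin{lemma}\label{l:ex}
Let $p>0$. Let either $Q(A)=\norm{A}_p^p$ and $\gamma=\gamma_p$, or
$Q(A)=|A|_w^p$ with $w_k=k^{-1/p}$ and $\gamma=\pi$. For every
$\gamma'\in(0,\gamma)$ there are $\theta,C>0$ and $n\times n$ matrices
$A_n,B_n$ such that, for large $n$, the matrix $A_n$ is nilpotent,
$1\in\sigma(B_n)$, and
\[ \norm{A_n-B_n}=\norm{(I-A_n)^{-1}}^{-1}\leq C\e^{-\theta n}\,,\qquad
   Q(A_n),\,Q(B_n)\leq\theta n/\gamma'\,. \]
\end{lemma}
\begin{proof}
Let $J_n$ be the nilpotent Jordan block and let $b=\e^{-\theta}$. For
$\psi$ in the disc algebra with $\psi(0)=0$ and $\psi(b)>0$, put
$A_n=\psi(J_n)/\psi(b)$. Write $\psi(b)-\psi(\xi)=(b-\xi)\psi_1(\xi)$. By
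von Neumann's inequality,
\[ b^{-n}\leq\norm{R(J_n;b)}
   \leq\norm{\psi_1}_\infty\psi(b)^{-1}\norm{(I-A_n)^{-1}}\,. \]
Let $B_n$ be a nearest matrix to $A_n$ having $1$ as an eigenvalue. Both
sequences are bounded. By the Avram--Parter theorem \cite{Avr88,Par86},
$\tau_{A_n}$ converges weakly to the distribution $\tau$ of
$|\psi|/\psi(b)$ on the unit circle, and hence so does $\tau_{B_n}$.

In the first case take $\psi(\xi)=\xi(1-b\xi)^{-2/p}$. Then $Q(A_n)/n$
and $Q(B_n)/n$ converge to $\int s^p\,d\tau=(1-b^2)/b^p$. By
(\ref{gamma}) this is less than $\theta/\gamma'$ for suitable $b$.

In the second case take $\psi(\xi)=\xi((1+\xi)/(1-a\xi))^{1/p}$ with
$0<a<1$. Then $|\psi(\e^{it})|^p\leq2/(\sqrt a\,|t|)$ for $|t|\leq\pi$.
Since $Q(A_n)/n=\sup_ss^p\tau_{A_n}([s,\infty))$, we obtain
\[ \limsup_{n\to\infty}\frac{Q(A_n)}n\leq\sup_ss^p\tau([s,\infty))
   \leq\frac{2(1-ab)}{\pi\sqrt a\,b^p(1+b)}\,, \]
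and likewise for $B_n$. The right-hand side, divided by $\theta$, tends
to $1/\pi$ as first $a\uparrow1$ and then $b\uparrow1$.
\end{proof}

\begin{remark}
By the lemma, none of the constants $\gamma_p$, $1/2$ and $\pi$ in the
exponents of Theorems~\ref{t:carl}, \ref{t:sp} and~\ref{t:weak} can be
decreased, whatever constant is put in front of the exponential.
\end{remark}

We end this section by identifying the constant $C$ of Dostani\'c's
inequality, on which the bounds of \cite{GB20} depend.

\begin{theorem}
Every quasi-nilpotent $A\in S_\infty(H)$ satisfies
\[ \norm{A^{2k}}\leq3^{2k}\bigl(s_1(A)\cdots s_k(A)\bigr)^2
   \quad(\forall k\in\N)\,, \]
and $3$ cannot be replaced by a smaller number.
\end{theorem}
\begin{proof}
If $s_k(A)=0$ then $A^k=0$. Otherwise normalise so that $s_k(A)=1$, and
put $\Pi=s_1(A)\cdots s_k(A)=\exp\Sigma(A)$. For unit vectors $x,y$ let
\[ f(z)=(R(A;z)Ax,y)=\sum_{j\geq1}(A^jx,y)z^{-j}\,. \]
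The corresponding operators in Lemma~\ref{l:cartan} are $B_t=AX_t$, where
$X_t=I+\e^{it}x\otimes y$. We have
$X_t^*X_t\leq I+(\e^{it}x+y)\otimes(\e^{it}x+y)$. So
$2\Sigma(X_t)\leq\log(1+\|\e^{it}x+y\|^2)$, whose mean over $t$ is at most
$\log3$. By (\ref{cartan}) and Weyl's inequality,
$M(\log^+|f|;1)\leq\log(\sqrt3\,\Pi)$.

On $|z|=3$ the Poisson kernel of the exterior of the unit disc is at most
$2$. Applying this to $zf(z)$ gives $|f|\leq\Pi^2$ on $|z|=3$, and
Cauchy's estimate gives $|(A^{2k}x,y)|\leq3^{2k}\Pi^2$.

Conversely, suppose the inequality holds with some $C>1$ in place of $3$.
For nilpotent $n\times n$ matrices the Neumann series gives
\begin{equation}\label{neumann}
 \norm{R(A;z)}\leq n|z|^{-1}(1+\norm{A}/|z|)
 \exp\bigl(2N(s(A);|z|/C)\bigr)\,.
\end{equation}
Let $F(\zeta)=1+2\sum_{j=1}^m(1-j/m)\zeta^j$, whose real part on the unit
circle is the Fej\'er kernel. Put $u(z)=K\log(1/|2z|)$ for $|z|\leq1/4$,
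and
\[ u(z)=\max\bigl\{0,\ \re F(1/z)-m^{-1}\log|z|,\ K\log(1/|2z|)\bigr\} \]
for $|z|>1/4$. For large $K$ this function is continuous and subharmonic
off $0$, it vanishes near $\infty$, and $M(u;1)=1$.

Let $\mu=\delta_0$ and let $\tau$ be the distribution of $|z|$ under
$\delta_0+\Delta u/(2\pi K)$. Then $u/K$ satisfies (\ref{limit}) with
equality, so Theorem~\ref{t:mat} realises it by nilpotent matrices.
Passing to the limit in (\ref{neumann}) and using continuity, we get
$u(z)\leq2M(u;|z|/C)$ for all $z\neq0$. Take $z=C$ and let $m\to\infty$.
This gives $(C+1)/(C-1)\leq2$, that is, $C\geq3$.
\end{proof}

\section{Bounds for the spectral distance}\label{s:dist}

For a set $\mathcal B$ of compact operators, the modulus of continuity
of the spectrum on $\mathcal B$ is
\[ \omega(\mathcal B;\epsilon)=\sup\{\Hdist(\sigma(A),\sigma(B)):
   A,B\in\mathcal B,\ \norm{A-B}\leq\epsilon\}\,, \]
where $\Hdist$ is the Hausdorff distance. For the Schatten and
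Schatten--Lorentz classes, upper bounds of order $|\log\epsilon|^{-1/p}$
were found in \cite{Ban04} and \cite{GB20}. We can now give exact
asymptotics.

\begin{theorem}
As $\epsilon\downarrow0$, the following hold.
\begin{itemize}
\item[(i)] If $p\geq2$ and $\mathcal B=\{A:\norm{A}_p\leq1\}$, then
$\omega(\mathcal B;\epsilon)\sim(2|\log\epsilon|)^{-1/p}$.
\item[(ii)] If $p\geq1$, $w_k=k^{-1/p}$ and
$\mathcal B=\{A:|A|_w\leq1\}$, then
$\omega(\mathcal B;\epsilon)\sim(\pi/|\log\epsilon|)^{1/p}$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\gamma=1/2$ in (i) and $\gamma=\pi$ in (ii). Let $A,B\in\mathcal B$
with $\norm{A-B}\leq\epsilon$, and let $z\in\sigma(B)$ with
$d=d(z,\sigma(A))>0$. The argument of Bauer and Fike \cite{BF60} gives
$1/\epsilon\leq\norm{R(A;z)}$. By Theorem~\ref{t:sp} or
Theorem~\ref{t:weak},
\[ 1/\epsilon\leq\e\pi p\,d^{-1}\exp(\gamma d^{-p})\,. \]
Hence $d^p\leq(\gamma+o(1))/|\log\epsilon|$, uniformly in $A$, $B$ and
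$z$.

For the lower bound fix $\gamma'<\gamma$ and use Lemma~\ref{l:ex} with
$n=\lceil\theta^{-1}\log(C/\epsilon)\rceil$. Put
$t=(\gamma'/(\theta n))^{1/p}$. For small $\epsilon$, the operators
$tA_n$ and $tB_n$ belong to $\mathcal B$ and differ by at most
$\epsilon$. Their spectra are at distance at least
$t\sim(\gamma'/|\log\epsilon|)^{1/p}$.
\end{proof}

We have not determined the corresponding constants for smaller $p$.

\section{An application to operators on a Banach space}

Identity (\ref{cartan}) does not use the inner product. It therefore
gives a perturbation bound for every compact operator on every
infinite-dimensional complex Banach space $X$, with no approximation
property required.

Let $\mathcal N(A;\delta)$ be the least number of closed balls of radius
$\delta$ needed to cover the image of the unit ball under $A$. The
substitute for Weyl's inequality is that of Carl and Triebel
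\cite{CT80}, which states that
$|\lambda_1(A)\cdots\lambda_k(A)|\leq r^k\mathcal N(A;r)^{1/2}$ for all
$k$ and $r$. Equivalently,
\begin{equation}\label{ct}
 N(\lambda(A);r)\leq\tfrac12\log\mathcal N(A;r)\,.
\end{equation}
For a use of entropy in counting eigenvalues of perturbed operators, see
\cite{Han17}.

\begin{theorem}
Let $A$ be a compact operator on $X$ and let $\delta>0$. If
$d(z,\sigma(A))\geq4\delta$, then
\[ \norm{R(A;z)}\leq\delta^{-1}\mathcal N(A;\delta)^{3/2}\,. \]
Consequently, if $B$ is bounded and
$\norm{A-B}<\delta\,\mathcal N(A;\delta)^{-3/2}$, then every point of
$\sigma(B)$ lies within $4\delta$ of $\sigma(A)$.
\end{theorem}
\begin{proof}
Rescale so that $\delta=1/2$. Let $x\in X$ and $x^*\in X^*$ with
$\norm{x}\norm{x^*}=\delta$. Put $f=x^*(R(A;\cdot)x)$ and
$B_t=A+\e^{it}x^*(\cdot)x$. Then
$\mathcal N(B_t;1)\leq\mathcal N(A;\delta)$, so (\ref{cartan}) and
(\ref{ct}) give
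\[ N(\lambda(A);1)+M(\log^+|f|;1)\leq\tfrac12\log\mathcal N(A;\delta)\,. \]
Since $0\in\sigma(A)$, we have $|z|\geq2$. The Poisson--Jensen formula
for the exterior of the unit disc therefore gives
\[ \log|f(z)|\leq3M(\log^+|f|;1)+\sum_{|\lambda_k|>1}
   \log\Bigl|\frac{\bar\lambda_kz-1}{z-\lambda_k}\Bigr|\,, \]
where $\lambda_k=\lambda_k(A)$. As $|z-\lambda_k|\geq2$, each quotient in
the sum has modulus at most
$|\lambda_k|+(|\lambda_k|^2-1)/2\leq|\lambda_k|^2$. Hence
$|f(z)|\leq\mathcal N(A;\delta)^{3/2}$. Taking the supremum over $x$ and
$x^*$ proves the first assertion. The second follows, since $z\in\rho(B)$
whenever $\norm{A-B}\norm{R(A;z)}<1$.
\end{proof}

\end{document}
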